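\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{gwc}{Generalized Wilf Conjecture}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[The best constant in Wilf's inequality for GNS]{On the best constant in Wilf's inequality for Generalized Numerical Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Generalized Wilf Conjecture of Cisto, DiPasquale, Failla, Flores, Peterson and Utano predicts that $e(S)n(S)\ge d\,c(S)$ for every cofinite submonoid $S$ of $\N^d$. We construct, for every $d\ge2$, such a monoid with $e(S)n(S)=O((\log d)^2)\,c(S)$. Thus, in all large dimensions, the inequality fails even if the factor $d$ is replaced by any fixed positive power of $d$. In the other direction, we prove that $e(S)n(S)\ge c(S)/(4000d)$ holds with no hypothesis on $S$.
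\end{abstract}

\maketitle

\section*{Introduction}

A \emph{generalized numerical semigroup} (GNS) is a submonoid $S\subseteq\N^d$ whose set of holes $H(S)=\N^d\setminus S$ is finite. Let $G(S)$ be its minimal generating set. Let $C(S)$ be the set of points of $\N^d$ that lie below some hole in the coordinatewise order, and let $N(S)=S\cap C(S)$. The cardinalities of these three sets are $e(S)$, $c(S)$ and $n(S)$. For $d=1$, Wilf \cite{Wilf} asked whether $e(S)n(S)\ge c(S)$. Zhai \cite{Zhai} proved an asymptotic form of this inequality, and Eliahou \cite{Eliahou} proved it when the conductor is at most three times the multiplicity. A recent preprint of Svoray \cite{Svoray} leaves only finitely many possible exceptions. For arbitrary $d$, Cisto, DiPasquale, Failla, Flores, Peterson and Utano \cite{CDFFPU} proposed the following statement.

\begin{gwc} Every GNS $S\subseteq\N^d$ satisfies $e(S)n(S)\ge d\,c(S)$. \end{gwc}

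They proved it for irreducible semigroups and for semigroups with $n(S)=1$, and showed that equality occurs in every dimension. Further classes were studied by Cisto and Navarra \cite{CN}, and by Bhardwaj, Cisto and Deshpande \cite{BCD}, who settled the case $e(S)=2d$. The latter paper also bounds $c(S)/n(S)$ for every GNS in terms of the type, but the type is not bounded in terms of $e(S)$.

Here we ask what is true for all semigroups at once. Put
\[
\kappa(d)=\inf\left\{\frac{e(S)n(S)}{c(S)}\ \Big|\ S\subsetneq\N^d\text{ is a GNS}\right\},
\]
so that the conjecture reads $\kappa(d)=d$.

\begin{main} There is an absolute constant $A$ such that, for every $d\ge2$,
\[
\frac1{4000\,d}\le\kappa(d)\le A(\log d)^2 .
\]
\end{main}

So an inequality of Wilf type does hold for every GNS, with a constant depending only on $d$. On the other hand, the conjectured constant is too large by a factor of order at least $d/(\log d)^2$. We do not determine the exact order of $\kappa(d)$.

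Section 1 contains the lower bound. The rest of the paper proves the upper bound and is independent of that section. In Section 2 we grade $\N^d$ by blocks of coordinates and choose a set $I$ of degrees that the semigroup has to fill. In Section 3 we fill it with few summands, and in Section 4 we locate the sums that fall outside $I$. In Section 5 we attach random digits to the summands and obtain the semigroup. The last section lists what remains open.

\section{Lower bounds for arbitrary GNS}

Our starting point is to count along lines in the direction of a generator. This idea goes back to the proof of Zhai's inequality \cite{Zhai}.

\begin{defn}
An \emph{exit triple} of a GNS $S$ is a triple $(\bg,a,\by)$ with $\bg\in G(S)$, $a$ a positive integer, $\by\in\N^d\setminus C(S)$, $\by-\bg\in C(S)$ and $\by-a\bg\in S$.
\end{defn}

There are exactly $e(S)n(S)$ exit triples. Indeed, $(\bg,a,\by)\mapsto(\bg,\by-a\bg)$ is a bijection onto $G(S)\times N(S)$, whose inverse adds $\bg$ repeatedly until the point leaves $C(S)$. The first consequence shows that a semigroup far from satisfying the conjecture must omit most of the unit vectors $\be_1,\dots,\be_d$.

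\begin{prop}
If a GNS $S$ contains $s$ unit vectors, then $e(S)n(S)\ge s\,c(S)$.
\end{prop}

\begin{proof}
Suppose $\be_1,\dots,\be_s\in S$. Take $i\le s$ and a line in direction $\be_i$ that meets $C(S)$. Let $\bx$ be its first point outside $C(S)$, and write $\bx=\sum a_\bg\bg$. The line has $x_i=\sum a_\bg g_i$ points in $C(S)$. For $1\le a\le a_\bg$ and $0\le t<g_i$ put $\by=\bx+\sum_{j<i}g_j\be_j+t\be_i$. Since $\by-\bg\le\bx-\be_i$, the triple $(\bg,a,\by)$ is an exit triple. This gives $s\,c(S)$ triples. They are distinct: the path that descends from $\by$ by $g_1$ steps $-\be_1$, then by $g_2$ steps $-\be_2$, and so on, enters $C(S)$ at the step from $\bx$ to $\bx-\be_i$.
\end{proof}

In general the unit vectors are not available as translations. We replace them with multiples of one well chosen generator.

\begin{thm}\label{thm:lower}
Every GNS $S\subseteq\N^d$ satisfies $e(S)n(S)\ge c(S)/(4000d)$. If $S$ is Frobenius, that is, if it has a unique maximal hole, then $e(S)n(S)\ge c(S)/4000$.
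\end{thm}

\begin{proof}
Write $\bx=(x_1,\bx')$. For $\bz\in\N^{d-1}$ let $\ell(\bz)$ be the number of $t$ with $(t,\bz)\in C(S)$. The function $\ell$ is nonincreasing and has sum $c(S)$. Partition $\N^{d-1}$ into cells $Q=\prod_{j\ge2}Q_j$, where either $Q_j=[B_j,2B_j)$ with $B_j\in\{1,2,4,\dots\}$, or $Q_j=\{0\}$ and $B_j=0$. For a cell $Q$ and $s\in\N$ put
\begin{gather*}
Y=\{\bz\in Q\mid 2^s\le\ell(\bz)<2^{s+1}\},\\
\beta_j=|\{\bz\in Q\mid z_j=B_j,\ \ell(\bz)\ge2^s\}|,\qquad \Phi=|Y|+\sum_{j\ge2}\beta_jB_j .
\end{gather*}
A line in direction $j$ with $\lambda$ points in $\{\ell\ge2^s\}$ contributes at most $2\lambda$ to $\sum_Q\beta_jB_j$. Also $\sum_s2^s|\{\ell\ge2^s\}|\le2c(S)$. Hence
\begin{equation}\label{eq:cells}
\sum_{Q,s}2^s|Y|\ge c(S)/2,\qquad \sum_{Q,s}2^s\Phi\le4d\,c(S).
\end{equation}

Fix $Q$ and $s$ with $Y\neq\emptyset$. Call a generator $\bg$ \emph{steep} if $g_1\ge1$, if $g_j=0$ whenever $B_j=0$, and if $2^s\sum_{j\ge2}\beta_jg_j\le4\Phi g_1$. Suppose $\bx=\sum a_\bg\bg\notin C(S)$ and $\bx'\in Y$. The generators that are not steep contribute at most $2^s\sum_{j\ge2}\beta_jx_j/(4\Phi)\le2^{s-1}$ to $x_1$, so
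\begin{equation}\label{eq:steep}
\sum_{\bg\text{ steep}}a_\bg g_1\ge2^{s-1}.
\end{equation}
Let $\bv$ be a steep generator with $\tau=v_1$ least. Taking $\bx=(\ell(\bz),\bz)$ shows that $\tau\le\ell(\bz)$ for all $\bz\in Y$. Put $L=16\Phi/|Y|$, and let $\ell_Q$ equal $\ell$ on $Q$ and $0$ elsewhere. Call $\bz\in Y$ \emph{good} if $\ell_Q(\bz+i\bv')\ge\ell(\bz)-L\tau i$ for all $i\in\N$, and \emph{bad} otherwise.

At least half of $Y$ is good, by the usual rising sun argument. This is clear if $\bv'=0$. Otherwise split $Q$ into maximal progressions with difference $\bv'$. One that meets $Y$ starts at a point $\bz$ with $\ell(\bz)\ge2^s$ and $B_j\le z_j<B_j+v_j$ for some $j$. So at most $\sum\beta_jv_j\le4\Phi\tau/2^s$ progressions meet $Y$. Walk along one of them, and at each bad point jump forward by a number $i$ of steps that witnesses its badness. The jump accounts for at most $i$ bad points and lowers $\ell_Q$ by more than $L\tau i$. Thus the progression has at most $2^{s+1}/(L\tau)$ bad points, and there are at most $8\Phi/L=|Y|/2$ in all.

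For each good $\bz$ and $0\le t<\tau$, fix a factorization $\bx=(\ell(\bz)+t,\bz)=\sum a_\bg\bg$. Take a steep $\bg$, take $1\le a\le a_\bg$ and $0\le i\le(g_1-\tau)/((L+1)\tau)$, and put $\by=\bx+i\bv$. Then
\[
0\le y_1-g_1<\ell(\bz)-L\tau i\le\ell_Q(\by')\le\ell(\by'-\bg').
\]
So $(\bg,a,\by)$ is an exit triple, $\by'\in Q$, and $\ell(\by')>0$. There are at least $g_1/((L+2)\tau)$ values of $i$. By \eqref{eq:steep}, the pair $(Q,s)$ yields at least
\[
\frac{|Y|}2\cdot\frac{2^{s-1}}{L+2}\ge\frac{2^s|Y|^2}{72\,\Phi}
\]
triples. These are distinct, because $\bx$ is the last term of $\by,\by-\bv,\by-2\bv,\dots$ that lies in $\N^d\setminus C(S)$. Moreover $\by$ determines $Q$, and $2^s\le y_1<3\ell(\bz)<2^{s+3}$ leaves at most three values of $s$. By \eqref{eq:cells} and the Cauchy--Schwarz inequality, the number of distinct triples obtained is at least
\[
\frac1{216}\cdot\frac{(c(S)/2)^2}{4d\,c(S)}\ge\frac{c(S)}{4000d}.
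\]
If $S$ is Frobenius, then $C(S)$ is a box, and $\ell(\by')>0$ says that only the first coordinate of $\by$ is out of range. Repeating the argument along each axis therefore gives $d$ disjoint sets of triples.
\end{proof}

\section{Blocks, tiles, and an ideal of degrees}

Here is the plan for the upper bound. After stretching one coordinate, $C(S)$ will be close to a product of $p\approx\log d$ simplices, each with about $V$ points. The points of $S$ in this product will essentially be confined to those where one of the $p$ components vanishes, a proportion of about $p/V$. There will be about $pV$ generators. The difficulty is to generate everything outside the product without generating much inside it.

Throughout Sections 2--5, the symbols $O(\cdot)$ and $\Omega(\cdot)$ hide absolute constants. We fix a power of two $h\ge100$ that is large compared with these constants, and then a constant $K_0$ that is large in terms of $h$. Finally $d$ is large in terms of both.

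Let $D$ be the power of two with $K_0\log_2d\le D<2K_0\log_2d$, and put
\[
P=hD,\qquad p=4P,\qquad \delta=P/4,\qquad d_0=\lfloor d/p\rfloor .
\]
Let $\nu$ be the largest multiple of $h$ with $K_0\nu D\le d_0$, and put
\[
T=\nu D,\qquad k=4T,\qquad K=\frac{T+d_0-1}T,\qquad V=\binom{T+d_0-1}{T}.
\]
Then $K_0\le K\le2K_0$ and $K^T\le V\le(3K)^T$. The numbers $\nu$ and $T$ exceed any fixed power of $p$, while $d\le2^D$.

Divide the $d$ coordinates into $p$ \emph{blocks} of size $d_0$ or $d_0+1$. Divide each block into $\nu/h$ \emph{bins} of nearly equal size. There are $k$ bins, each of size at most $KP$. We regard $\bx\in\N^d$ as a multiset of $|\bx|=\sum x_i$ unit vectors, called its \emph{units}. The \emph{degree} $\deg\bx\in\N^p$ records the number of units in each block. For $t\in\N^p$ put
\[
u_j(t)=(T-t_j)_+,\qquad \xi(t)=\sum_j(t_j-T)_+,\qquad M(t)=\max_j\,(t_j-T)_+ .
\]
Let $Z$ be the number of $\bx\in\N^d$ with $\xi(\deg\bx)=0$.

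The next lemma is the observation behind Walker's alias method \cite{Walker}.

\begin{lemma}\label{lem:alias}
If $rs$ units lie in at most $r$ bins, they can be divided into $r$ groups of $s$ units, each meeting at most two bins.
\end{lemma}

\begin{proof}
Allowing empty bins, assume there are exactly $r\ge2$. The smallest has at most $s$ units and the largest has at least $s$. Form a group from all of the smallest and part of the largest, discard the smallest bin, and use induction.
\end{proof}

We need a supply of degrees whose supports are almost disjoint. As in the designs of Nisan and Wigderson \cite{NW}, we use graphs of polynomials. Index the blocks by $F_0\times F$, where $F$ is the field with $4D$ elements and $F_0\subset F$ has $h$ elements.

\begin{defn}
A \emph{round} is a pair $(X,\rho)$, where $X$ is a set of at most three blocks and $\rho\in\{0,\dots,D+1\}^p$, such that $\rho_j\ge D-1$ for $j\notin X$ and $\rho_j=D$ for all but at most two $j$. There are at most $p^7\le|F|^8$ rounds. Give each its own polynomial $f\in F[y]$ of degree at most $8$ with $f(0)=0$.

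The graphs over $F_0$ of the polynomials $f+a$, $a\in F$, partition the blocks into $4D$ sets $E$. For each of them restrict $\rho$ to $E\setminus X$. Then distribute the at most $3(D+1)$ units of $\rho$ on $X$ among these restrictions, at most one to each. The resulting $4D$ vectors $v\in\N^p$, whose sum is $\rho$, are called \emph{tiles}. We write $E(v)=E\setminus X$.
\end{defn}

For a tile $v$ we have $h-3\le|E(v)|\le h$ and $|v_j-D|\le1$ on $E(v)$, and the other entries of $v$ sum to at most $1$. Distinct polynomials of degree at most $8$ agree at no more than eight points. So \emph{any other tile is nonzero on at most nine blocks of $E(v)$}.

\begin{lemma}\label{lem:tiles}
Let $X$ be a set of at most three blocks and let $i_0\in X$. Suppose that $t\in\N^p$ satisfies $t_{i_0}\le T+\nu$ and $\sum_{j\ne i_0}|t_j-T|\le\nu$. Then $t$ is a sum of $k$ tiles, each with total at most $1$ on $X$. Moreover, every $\bx$ of degree $t$ is a sum of $k$ vectors that have these tiles as degrees and meet at most $4h+1$ bins each.
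\end{lemma}

\begin{proof}
Write $t$ as the sum of the vectors $\rho$ of $\nu$ rounds $(X,\rho)$. To do so, spread $t_{i_0}$ evenly over the rounds, and let each round correct at most one other coordinate by $\pm1$. Take the $4D\nu=k$ tiles of these rounds. A block $j\notin X$ must be divided into $\nu$ groups of prescribed sizes between $D-1$ and $D+1$. Apply Lemma~\ref{lem:alias} to $\nu(D-1)$ of its units, and add at most two further units to each group. The units in $X$ are handed out singly.
\end{proof}

\begin{defn}
A degree $t$ is \emph{high} if $\sum_{j\ne i_0}u_j(t)\le150p$ for some block $i_0$. It is \emph{very high} if, in addition, $u_j(t)\le P/10$ for all $j\ne i_0$. One can always take $i_0$ with $t_{i_0}$ least. Let $I=I_1\cup I_2\cup I_3\cup I_4\subset\N^p$, where
\begin{itemize}
\item $t\in I_1$ if $t$ is very high and $\xi(t)\ge1$;
\item $t\in I_2$ if $t$ is high and $\xi(t)\ge2$;
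\item $t\in I_3$ if there are blocks $i\ne i_0$ and an integer $0\le s\le T$ with
\[
t_i\ge T+3+s,\qquad\sum_{j\ne i,i_0}\min(t_j,k\delta)\ge(p-2)T-s\delta;
\]
\item $t\in I_4$ if $|t|\ge d^2$.
\end{itemize}
\end{defn}

The set $I$ is closed upwards, has finite complement, and contains no $t$ with $\xi(t)=0$.

\begin{lemma}\label{lem:shape}
Let $t\notin I_3$ and $M=M(t)$.
\begin{enumerate}
\item If $\sum_{j\ne i_0}u_j(t)\le151p$ for some $i_0$, then $M=O(1)$.
\item If $M<T$, then $\sum_{j\ne i_0}t_j\le(p-1)T+3p-Mp/32$ for every $i_0$. Consequently $|t|\le pT+4p-Mp/32$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $t_{i_0}$ is least. Choose $i\neq i_0$ with $t_i$ greatest, and recall that $p=16\delta$. For (1), the second inequality defining $I_3$ holds with $s=16\cdot151$, so the first one fails. Statement (2) is clear for $M\le2$. For $3\le M<T$ we have $t_j\le k\delta$ for all $j$, and $s=M-3$ gives $\sum_{j\ne i_0}t_j<(p-1)T+M-(M-3)\delta$. This implies the first bound. The second follows since then $t_{i_0}\le T+4$.
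\end{proof}

Let $\bx\in\N^d$ have degree outside $I$, and write $M(\bx)=M(\deg\bx)$. We call $\bx$ \emph{remote} if $M(\bx)\ge k/\sqrt p$, and \emph{near} otherwise. Note that $k/\sqrt p<T$. A near vector is \emph{deep} if $|\bx|\le pT-1.05P$.

\begin{lemma}\label{lem:volume}
There are at most $Z/V^2$ remote vectors. For an absolute constant $C$,
\[
\sum_{\bx\text{ near}}2^{C(M(\bx)+1)p}\le2^{O(p)}Z,\qquad
\sum_{\bx\text{ deep}}2^{C(M(\bx)+1)p}\le2^{O(p)}K^{-1.05P}Z .
\]
\end{lemma}

\begin{proof}
Let $V_j(s)$ be the number of vectors with $s$ units, all in block $j$. The ratio $V_j(s+1)/V_j(s)$ decreases with $s$ and lies in $[K,K+1/T]$ at $s=T-1$. Hence
\begin{equation}\label{eq:ratio}
V_j(s)\le V_j(T)K^{s-T}2^{(s-T)_+/T}.
\end{equation}
Also $\prod_jV_j(T)\le Z$. If $|t|\le pT-y$, then $K^{|t|-pT}\le(2/K)^y\,2^{|t|-pT}$. Let $M<T$, and sum over the $t$ with all $t_j\le T+M$. We find that at most
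\[
2^{(M+2)p}(2/K)^yZ
\]
vectors have $M(\bx)=M$ and $|\bx|\le pT-y$. For $M<144$ use $y=0$ or $y=1.05P$. For $144\le M<T$ and degrees outside $I$, Lemma~\ref{lem:shape}(2) allows $y=1.05P+Mp/1000$. As $K$ is large, the resulting series in $M$ are geometric, and both sums are as claimed. The same bound gives at most $2^{-k\sqrt p}Z\le Z/(2V^2)$ remote vectors with $M(\bx)<T$.

Now let $t\notin I$ and $M(t)\ge T$. Taking $s=T-3$ gives $\sum_{j\ne i,i_0}\min(t_j,k\delta)\le15pT/16$ for some $i,i_0$. Since $k\delta=pT/4$, there are five blocks outside of which $t$ has total at most $15pT/16$. All coordinates are less than $d^2$, so those five blocks can be chosen and filled in at most $p^5d^{10KT}\le2^{pT}$ ways. The other blocks admit at most $2^{pT}$ degrees. By \eqref{eq:ratio}, each of these is attained at most $2^pK^{15pT/16-(p-5)T}Z$ times. The product is less than $Z/(2V^2)$.
\end{proof}

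\section{Families of summands}

A \emph{block vector} has $T+1$ units, all in one block. A \emph{double vector} has $P$ units in each of two blocks and no others. A vector is \emph{heavy} if it has at least $P/8$ units in each of two blocks.

A \emph{family} consists of $k$ \emph{slots}, and each slot has a set of vectors in $\N^d$ called its \emph{pieces}. Slots of different families are regarded as different. We use three kinds of families. Those of the last two kinds come with an \emph{exceptional block}.

\begin{defn}
In the \emph{far family}, the pieces of every slot are the vectors $2T\be_j$, with or without one arbitrary additional unit.
\end{defn}

\begin{defn}
For blocks $i\ne i_0$ there is a \emph{sloped family} with exceptional block $i_0$. A \emph{core} for its slot $l$ is a heavy vector that meets at most nine bins and has no unit in block $i_0$. Its numbers of units inside and outside block $i$ must be
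\[
\begin{array}{ll}
(1,P)\text{ or }(2,P-\delta)&\text{if }1\le l\le T,\\
(1,P)&\text{if }T<l\le T+3,\\
(0,P)&\text{if }T+3<l\le2T,\\
(0,P-1)&\text{if }2T<l\le k.
\end{array}
\]
The pieces of the slot are its cores, with or without one arbitrary additional unit.
\end{defn}

Take one core from each slot of this family, $s$ of them of type $(2,P-\delta)$. Their sum has $T+3+s$ units in block $i$ and $(p-2)T-s\delta$ units outside blocks $i$ and $i_0$.

\begin{defn}\label{def:rigid}
For each $t\in(I_1\cup I_2)\setminus I_3$ there is a \emph{rigid family}. Choose $i_0$ with $t_{i_0}$ least. If $\xi(t)=1$, let $i$ be the block with $t_i=T+1$. We choose a degree $t^*$ and a set $X$ as follows.
\begin{enumerate}
\item[(a)] Suppose $\xi(t)\ge2$. Then $t^*=t$, and $X$ consists of $i_0$ and one or two blocks that together contribute at least $2$ to $\xi(t)$.
\item[(b)] Suppose $\xi(t)=1$, and that either $u_{i_0}(t)>P/10$, or some tile $v^0$ has $v^0_i\ge1$ and $t_j+v^0_j\le T$ for all $j\ne i$. Then $t^*=t$ and $X=\{i,i_0\}$.
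\item[(c)] Otherwise $t^*$ is obtained from $t$ by replacing $t_i$ with $0$, and $X=\{i\}$.
\end{enumerate}
The exceptional block is $i_0$ in cases (a) and (b), and $i$ in case (c). Since $M(t)=O(1)$ by Lemma~\ref{lem:shape}(1), Lemma~\ref{lem:tiles} applies to $t^*$, $X$ and the exceptional block. It gives $k$ tiles with sum $t^*$. The pieces of slot $l$ are the vectors that have the $l$th tile as degree and meet at most $4h+1$ bins.
\end{defn}

\begin{prop}\label{prop:cover}
Every $\bx$ with $\deg\bx\in I$ is a sum of $k$ pieces, one from each slot of some family, together with block vectors and double vectors.
\end{prop}

\begin{proof}
Let $t=\deg\bx$. If $t\in(I_1\cup I_2)\setminus I_3$, use Lemma~\ref{lem:tiles}, and add one block vector in case (c).

For the remaining cases, note that subtracting block and double vectors from any vector for as long as possible leaves at most $T+pP\le k$ units. These can serve as the additional units of far or sloped pieces. So it suffices to find $k$ vectors $2T\be_j$, or one core for each slot of a sloped family, with sum at most $\bx$. The former exist if $t\in I_4$, since $d^2\ge2T(k+d)$.

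Let $t\in I_3$, with $i,i_0,s$ as in the definition. Select $(p-2)T-s\delta$ units of $\bx$ outside blocks $i$ and $i_0$, at most $k\delta$ from each block. Give each slot $l>s$ a group of selected units from a single bin, of size $\delta$ if $l\le2T$ and $\delta-1$ otherwise. This is possible because at least $3k\delta$ units remain in the $k$ bins at every stage.

Exactly $3k\delta$ units are left. List them block by block, and cut the list into three runs of length $k\delta$. The first and third runs share no block. Apply Lemma~\ref{lem:alias} to each run, and give each slot one group of size $\delta$ from each. Every slot now holds a heavy vector meeting at most seven bins. Adding the required units of block $i$ gives the cores.
\end{proof}

\begin{lemma}\label{lem:few}
There are $2^{O(p)}$ slots, and at most $K^{1.025P}$ pairs consisting of a slot and one of its pieces.
\end{lemma}

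\begin{proof}
In Definition~\ref{def:rigid} we have $\sum_{j\ne i_0}|t_j-T|=O(p)$ and $t_{i_0}\le T+O(1)$. So there are $2^{O(p)}$ families, and $2^{O(p)}$ slots. A far slot has at most $d(d+1)$ pieces. Every other piece has at most $P+h+1$ units in at most $4h+1$ bins. The number of such vectors is at most
\[
k^{4h+1}\binom{(4h+1)KP+P+h+1}{P+h+1}\le 2^{O(p)}(15hK)^{P+h+1}.
\]
The claim follows because $p=4P$ and $K$ is large in terms of $h$.
\end{proof}

\section{Sums outside the ideal}

\begin{defn}
A \emph{word} is a finite multiset of block vectors, double vectors and pieces, each piece being marked with its slot. Its \emph{value} is the sum of its members. Its \emph{defect} is the least $r$ such that all but $r$ slots of some family occur in it.
\end{defn}

In this section we fix a word of defect $r$ whose value is near. Let $z\notin I$ be the degree of the value, and let $M=M(z)<T$. No far piece can occur. Choose a sloped or rigid family attaining the defect, and select one member of the word from each of its $k-r$ slots that occur. The other members are called \emph{extra}.

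\begin{lemma}\label{lem:extra}
There is an absolute constant $C_0$ such that the number of extra pieces and double vectors is at most $C_0(r+M+1)$.
\end{lemma}

\begin{proof}
We count units outside the exceptional block. In a rigid family the selected pieces have at least $(p-1)T-O(p)-2Pr$ such units. In a sloped family, let $s$ selected cores have type $(2,P-\delta)$. Then $T+3+s-r\le z_i\le T+M$, so $s\le M+r$, and the selected pieces have at least $(p-1)T-2Pr-s\delta$ such units. By Lemma~\ref{lem:shape}(2), in both cases only $O(p(r+M+1))$ such units are left for the extra members. Each piece or double vector needs at least $P/8=p/32$.
\end{proof}

\begin{prop}\label{prop:zero}
If $r=0$, then $\xi(z)=0$ and $z_i=0$ for some block $i$.
\end{prop}

\begin{proof}
A sloped family would give $z\in I_3$, as all $z_j\le k\delta$. A rigid family in case (a) or (b) would give $z\ge t\in I$. So we are in case (c), and $z\ge t^*$. Here $u_j(t^*)\le P/10$ for all $j\ne i$, and $\sum_{j\ne i}u_j(t^*)\le150p+P/10$. Hence $M=O(1)$ by Lemma~\ref{lem:shape}(1). No block vector occurs: in block $i$ it would give $z\ge t$, and elsewhere it would make $M$ too large.

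If there is no extra member, then $z=t^*$ and we are done. Otherwise, an extra member has at least $P/8$ units outside block $i$, lying in at most $h+1$ blocks. As $M=O(1)$, it lowers $\sum_{j\ne i}u_j$ by at least $P/8-O(h)\ge P/10$. Thus $z$ is very high, and $z\notin I_1$ gives $\xi(z)=0$. Since $P/8>P/10$, no extra member is heavy. So the degree of each is a tile $v$ with $t_j+v_j\le T$ for $j\ne i$. We are not in case (b), so $v_i=0$. Hence $z_i=0$.
\end{proof}

The next result is the reason for using tiles. A missing piece leaves a gap of about $P$ units, and a bounded number of pieces of other degrees cannot close it.

\begin{prop}\label{prop:one}
If $r=1$, then the value of the word is deep.
\end{prop}

\begin{proof}
Suppose $|z|>pT-1.05P$. By Lemma~\ref{lem:shape}(2) we have $M<144$. So $\sum_ju_j(z)=pT-|z|+\xi(z)<150p$, and $z$ is high. Since $z\notin I_2$,
\begin{equation}\label{eq:shallow}
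\xi(z)\le1,\qquad\sum_ju_j(z)\le1.05P+1 .
\end{equation}
A sloped family would give $z_i\ge T+2$, so the family is rigid. Let $t$ be as in Definition~\ref{def:rigid}, and let $v$ be the tile of the missing slot. At most one block vector occurs, so there are $O(1)$ extra members by Lemma~\ref{lem:extra}. In case (c) we have $t^*_i=0$ and $z_i\ge T-2P$. So one extra member is a block vector in block $i$, and we no longer count it as extra. In every case, then,
\[
z=t-v+(\text{the degrees of }O(1)\text{ extra members}).
\]

No extra member has degree $v$, because $t\in I$ and $z\notin I$. Each extra member therefore meets at most ten blocks of $E(v)$. Since $M(t)=O(1)$, all but $O(1)$ blocks $j\in E(v)$ have $u_j(z)\ge D-O(1)$. As $h$ is large, $\sum_j\min(u_j(z),D)\ge0.99P$. Together with \eqref{eq:shallow} this gives
\begin{equation}\label{eq:flat}
u_j(z)\le D+0.06P+1\le0.08P\quad\text{for all }j .
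\end{equation}
So $z$ is very high, and $z\notin I_1$ forces $\xi(z)=0$.

In case (a) the tile $v$ has total at most $1$ on $X$, and in case (c) it has $v_i=0$. In both cases $\xi(z)\ge\xi(t-v)\ge1$, a contradiction. In case (b) we have $t_i-v_i\ge T$, so no extra member meets block $i$. There are two possibilities.

Suppose first that the tile $v^0$ exists. Since $v^0_i\ge1$, no extra member has degree $v^0$. So all but $O(1)$ blocks $j\in E(v)\cup E(v^0)$ are met by no extra member, and satisfy $u_j(z)\ge v_j+v^0_j$. Then $\sum_ju_j(z)\ge1.9P$, contrary to \eqref{eq:shallow}.

Suppose instead that $u_{i_0}(t)>P/10$. Since $t\in I_1$, we have $u_j(t-v)\le P/10+D+1<P/8$ for $j\ne i_0$. As $\xi(z)=0$, no extra member is heavy or a block vector. Their degrees are thus tiles, and $u_{i_0}(z)\ge P/10-O(D)>0.08P$, contrary to \eqref{eq:flat}.
\end{proof}

\section{Digits and the upper bound}

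We now refine one coordinate, so that a word reaches a substantial part of the refined points over its value only if it has defect zero. We use the classical construction of additive bases from digits. The idea of saving generators by letting a few of them have many distinct sums also drives the near-misses to Wilf's conjecture found by Eliahou and Fromentin \cite{EF}.

Let $b$ be a large absolute constant integer, chosen below. Define $w$, $q$ and $m$ by
\[
q=b^w\le VK^{-1.025P}<b^{w+1},\qquad m=q^k .
\]
Then $q\ge V^{0.9}$ and $\Omega(T)\le w\le T\log_2(3K)$. Divide the $wk$ digit positions of the integers in $[0,m)$, written in base $b$, into $w$ segments of $k$ consecutive positions. For each family and each segment choose a bijection from the slots to the positions, uniformly and independently. In this way each slot $\sigma$ receives $w$ positions. Let $A_\sigma$ be the set of the $q$ integers in $[0,m)$ whose other digits vanish. The sets $A_\sigma$ of any one family have sumset $[0,m)$.

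For a multiset $\mathcal W$ of slots, let $\Sigma(\mathcal W)$ be the cardinality of the sumset $\sum_{\sigma\in\mathcal W}A_\sigma$. The defect of $\mathcal W$ is defined as for words. Let $B_{r,M}$ be the sum of $\Sigma(\mathcal W)$ over all $\mathcal W$ of defect $r$ with at most $k-r+C_0(r+M+1)$ members.

\begin{lemma}\label{lem:digits}
For $0\le M<k/\sqrt p$ we have
\[
\E B_{1,M}\le2^{O((M+1)p)}\,m/q,\qquad\sum_{r\ge2}\E B_{r,M}\le2^{O((M+1)p)}\,m/q^{3/2}.
\]
\end{lemma}

\begin{proof}
Put $a=C_0(r+M+1)$. Each $\mathcal W$ in question consists of $k-r$ distinct slots of one family $\mathcal F$ and at most $a$ extra slots. By Lemma~\ref{lem:few} there are $2^{O(pa)}$ choices of $\mathcal W$. Fix one. Let $R$ be the number of values that the digits of the first segment can contribute to the sum. The quantity $\Sigma(\mathcal W)$ is at most the product of the corresponding numbers over all segments, so $\E\Sigma(\mathcal W)\le(\E R)^w$.

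\emph{Case $r\le k/\sqrt p$.} Condition on the positions $\beta_1<\dots<\beta_r$ in $\{0,\dots,k-1\}$ of the missing slots of $\mathcal F$. Put $\beta_0=-1$ and $\beta_{r+1}=k$. For $\beta_{s-1}<i\le\beta_s$ put $f(i)=b^{1+i-\beta_s}$, so that $\sum_if(i)\le4br$. The contribution of the positions in $(\beta_{s-1},\beta_s]$ is a multiple of $b^{\beta_{s-1}+1}$. Bounding its size, we see that it takes at most $b^{\beta_s-\beta_{s-1}-1}(1+\sum f(i))$ values. Here the sum is over the positions of the extra slots in this interval, with multiplicity. Therefore
\[
R\le b^{k-r}\prod_\sigma\bigl(1+\mu_\sigma f(i_\sigma)\bigr),
\]
where $\sigma$ runs over the distinct extra slots, $\mu_\sigma$ is the number of extra copies of $\sigma$, and $i_\sigma$ is its position.

Each $i_\sigma$ is uniform on at least $k/2$ positions, so $\E f(i_\sigma)\le8br/k$. Different families are independent. Within a family the positions are sampled without replacement, so Maclaurin's inequality bounds the expectation of a product of values $f(i_\sigma)$ by the product of their expectations. Expanding the product gives $\E R\le b^{k-r}\exp(8bra/k)$, and hence
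\[
\E\Sigma(\mathcal W)\le mq^{-r}\exp(8braw/k).
\]
For $r=1$ this is at most $2^{ap}m/q$, which proves the first assertion. In general $a/k=O(p^{-1/2})$, so it is at most $mq^{-0.9r}$.

\emph{Case $r>k/\sqrt p$.} Now $a\le3C_0r$. Let $\lambda\le r$ be the number of positions in the segment that belong to no slot of $\mathcal W$. A position used $\mu\ge1$ times contributes at most $\mu b\le2^{\mu-1}b$ values, so $R\le2^ab^{k-\lambda}$. Trivially also $R\le(k+a)b^k$.

Let $n_{\mathcal G}$ be the number of distinct slots of a family $\mathcal G\ne\mathcal F$ in $\mathcal W$. By the definition of the defect, $n_{\mathcal G}\le\min(3C_0r,k-r)\le3C_0k/(3C_0+1)$. Moreover $\sum n_{\mathcal G}\le3C_0k$. So, given the positions of $\mathcal F$,
\[
\E\lambda=r\prod_{\mathcal G\ne\mathcal F}(1-n_{\mathcal G}/k)\ge2\varepsilon r
\]
for some $\varepsilon>0$ depending only on $C_0$. Reveal the positions of the at most $a$ slots of the other families one at a time. Swapping two positions within a family changes $\lambda$ by at most $1$, so the conditional expectation of $\lambda$ moves by at most $1$ at each step. Azuma's inequality \cite[Section 7.2]{AS} shows that $\lambda\le\varepsilon r$ has probability at most $\exp(-\varepsilon^2r^2/2a)=2^{-\Omega(r)}$. Choose $b$ with $b^\varepsilon\ge2^{3C_0+1}$. Then
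\[
\E R\le b^k\bigl(2^{-r}+O(k)2^{-\Omega(r)}\bigr)\le b^k2^{-\Omega(r)},
\]
and $\E\Sigma(\mathcal W)\le m2^{-\Omega(rw)}$.

Multiply the bounds from the two cases by $2^{O(pa)}$ and sum over $r\ge2$. Since $w/p\to\infty$, the second assertion follows.
\end{proof}

\begin{thm}\label{thm:upper}
There is an absolute constant $A$ such that, for every $d\ge2$, some GNS $S\subsetneq\N^d$ satisfies $e(S)n(S)\le A(\log d)^2c(S)$.
\end{thm}

\begin{proof}
By enlarging $A$ we may assume that $d$ is large. The map
\[
\phi:\N^d\times\N\to\N^d,\qquad\phi(\bx,\gamma)=(mx_1+\gamma,x_2,\dots,x_d)
\]
is additive, and it restricts to a bijection on $\N^d\times[0,m)$. Let $S$ be generated by
\begin{itemize}
\item the points $\phi(\bx,\gamma)$, where $\bx$ is a piece of a slot $\sigma$ and $\gamma\in A_\sigma$;
\item the points $\phi(\bx,0)$, where $\bx$ is a block vector or a double vector.
\end{itemize}
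The set $U=\{\phi(\bx,\gamma)\mid\deg\bx\notin I,\ 0\le\gamma<m\}$ is finite and closed downwards. By Proposition~\ref{prop:cover}, $S$ contains its complement. So $S$ is a GNS and $C(S)\subseteq U$.

There are $O(pKV)$ block vectors and at most $d^{2P}\le V$ double vectors. By Lemma~\ref{lem:few}, there are at most $K^{1.025P}q\le V$ other generators. Hence
\[
e(S)=O(pKV).
\]

Each point of $S\cap U$ has the form $\phi(\bx,\gamma)$, where $\bx$ is the value of a word and $\gamma$ lies in the sumset of its slots. Here $\gamma$ may exceed $m$, but $\phi(\bx,0)\in U$, so $\deg\bx\notin I$. We count the pairs $(\bx,\gamma)$ in three groups.

If $\bx$ is remote, the word has fewer than $d^2$ members, so $\gamma<d^2m$. By Lemma~\ref{lem:volume} there are at most $d^2mZ/V^2\le mZ/V$ such pairs.

If $\bx$ is near and the defect is $0$, Proposition~\ref{prop:zero} leaves at most $pZ/V$ choices for $\bx$. By Lemma~\ref{lem:extra} we have $\gamma=O(m)$. This gives $O(pmZ/V)$ pairs.

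If $\bx$ is near and the defect is positive, Lemma~\ref{lem:extra} and Proposition~\ref{prop:one} bound the number of pairs by
\[
\sum_{\bx\text{ deep}}B_{1,M(\bx)}+\sum_{\bx\text{ near}}\ \sum_{r\ge2}B_{r,M(\bx)} .
\]
By Lemmas~\ref{lem:digits} and~\ref{lem:volume}, the expectation of this quantity is at most
\[
2^{O(p)}mZ\left(\frac{K^{-1.05P}}q+\frac1{q^{3/2}}\right)
\le\frac{mZ}V\,2^{O(p)}\left(bK^{-0.025P}+V^{-0.35}\right)\le\frac{mZ}V .
\]

So for some choice of the bijections,
\[
n(S)\le|S\cap U|=O(pmZ/V).
\]
Since $|U|\ge mZ$, the semigroup then has at least $mZ/2$ holes, and $c(S)\ge mZ/2$. Therefore $e(S)n(S)/c(S)=O(Kp^2)$. Finally $K\le2K_0$ and $p\le8hK_0\log_2d$, where $h$ and $K_0$ do not depend on $d$.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together prove the Main Theorem.

\section{Concluding Remarks}

A gap remains between our two bounds. In particular, we do not know whether $\kappa(d)$ is bounded below by a positive constant. Theorem~\ref{thm:lower} gives such a bound for Frobenius semigroups, because the exit triples found along different axes are then distinct. For a general GNS they may coincide.

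The constants $h$ and $K_0$ are very large, so Theorem~\ref{thm:upper} says nothing about small dimensions. It does not decide whether $\kappa(2)=2$, and it has no bearing on Wilf's original question. We also leave open the special case of the conjecture, stated separately in \cite{CDFFPU}, that $e(S)n(S)\ge d\,c(S)$ for every Frobenius GNS.

\end{document}
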